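\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\title{A Four-Term Counterexample to the\\Strong Factorial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the Strong Factorial Conjecture of Edo and van den Essen. For the linear functional
\[
\cL(X_1^{l_1}\cdots X_n^{l_n})=l_1!\cdots l_n!,
\]
we construct a homogeneous complex polynomial $f$, with exactly four monomials, such that
\[
\cL(f)=\cL(f^2)=\cL(f^3)=\cL(f^4)=0.
\]
The construction has a feature in common with Dvorsky's counterexample \cite{Dvorsky} to the Generalized Vanishing Conjecture, in which an auxiliary variable changes factorial weights without adding monomials. By a separate argument we prove Furter's Rigidity Conjecture, the special case that led to the Strong Factorial Conjecture.
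\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\cL:\mathbb{C}[X_1,\ldots,X_n]\to\mathbb{C}$ be the linear map given by
\[
\cL(X_1^{l_1}\cdots X_n^{l_n})=l_1!\cdots l_n!.
\]
The Factorial Conjecture of van den Essen, Wright and Zhao \cite{EWZ}, which grew out of Zhao's Image Conjecture, says that $\cL$ cannot annihilate all positive powers of a nonzero polynomial. The Strong Factorial Conjecture of Edo and van den Essen \cite{EE} says more: if $f\neq0$ has $N$ monomials, then
\[
\cL(f^m)=\cL(f^{m+1})=\cdots=\cL(f^{m+N-1})=0
\]
holds for no $m\geq1$. These are $N$ homogeneous equations in the $N$ coefficients of $f$, so a count of parameters predicts no solution. The conjecture has been verified for special families \cite{EE,Rocks}. To our knowledge it has remained open after the recent counterexamples to the Mathieu, Gaussian Moments and Generalized Vanishing Conjectures \cite{Long,LongGauss,Dvorsky}.

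We show that it fails for $N=4$ and $m=1$.

Factorial weights also appear in \cite{Dvorsky}. Haar integrals of monomials on $\mathrm{SU}(2)$ are ratios of factorials. Dvorsky uses this to move Long's function $(1+c)(ad+b)$ to the setting of differential operators, where he replaces it by the homogeneous polynomial
\[
(t+c)(ad+bt).
\]
There are still four monomials. Under $\partial_t^m$, the new variable attaches a further factorial weight to each term of the $m$-th power.

The functional $\cL$ belongs to the same dictionary. If $f$ is homogeneous of degree $d$ and $n\geq 2$, then
\begin{equation}\label{haar}
\int_{\mathrm{SU}(n)}f(|g_{11}|^2,\ldots,|g_{n1}|^2)\,dg=\frac{(n-1)!}{(d+n-1)!}\,\cL(f).
\end{equation}
The Strong Factorial Conjecture counts monomials and ignores the number of variables. We therefore fix four coefficients and adjoin variables until the factorial weights force the first four powers to cancel.

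Long's identity itself is not used. In its place we use finite differences to isolate individual weights, and additive functions to show that certain products represent all positive rationals. Both devices are classical; for the second, see \cite{Elliott}. This part of the construction needs a negative number of some variables. We remove the negative multiplicities by symmetrizing, and a telescoping product then solves the one equation that remains.

Edo and van den Essen proposed their conjecture after finding that Furter's Rigidity Conjecture \cite{Furter} is a special case of it. In Section 2 we show that this special case is true.

\section{The counterexample}

We look for
\[
f=c_1u_1+c_2u_2+c_3u_3+c_4u_4,
\]
where the $u_i$ are monomials. Write $\mathbb{N}=\{0,1,2,\ldots\}$, let $e_1,\ldots,e_4$ be the standard basis of $\mathbb{Z}^4$, and put
\[
\one=(1,1,1,1),\qquad |k|=k_1+\cdots+k_4,\qquad I=\{k\in\mathbb{N}^4:1\leq|k|\leq4\}.
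\]

\subsection{Systems of exponents}

A variable that occurs in $u_1,\ldots,u_4$ with exponents $\alpha=(\alpha_1,\ldots,\alpha_4)$ contributes the factor $(\alpha\cdot k)!$ to $\cL(u_1^{k_1}\cdots u_4^{k_4})$. Accordingly, define a \emph{system} to be a finite formal sum
\[
S=\sum_{\alpha\in\mathbb{N}^4}n_\alpha[\alpha],\qquad n_\alpha\in\mathbb{Z}.
\]
Its \emph{weights} and its \emph{degree} are
\[
w_S(k)=\prod_\alpha\bigl((\alpha\cdot k)!\bigr)^{n_\alpha}\quad(k\in I),
\qquad
\deg S=\sum_\alpha n_\alpha\alpha .
\]
Adding systems multiplies their weights. We call $S$ \emph{effective} if all $n_\alpha\geq0$. An effective system defines four monomials, with $n_\alpha$ variables for each exponent vector $\alpha$. Their degrees are the entries of $\deg S$.

The orbits of the symmetric group $\mathfrak{S}_4$ on $I$ are indexed by the eleven partitions $\lambda$ of $1,2,3,4$. For fixed $c=(c_1,\ldots,c_4)$, put
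\[
Z_\lambda(S)=\sum_{k\text{ of type }\lambda}w_S(k)\,c^k .
\]
If $S$ is effective, the multinomial theorem gives
\begin{equation}\label{expand}
\cL(f^m)=\sum_{\lambda\vdash m}\frac{m!}{\lambda_1!\lambda_2!\cdots}\,Z_\lambda(S)\qquad(1\leq m\leq4).
\end{equation}

Call a system $B$ \emph{balanced} if $w_B$ is $\mathfrak{S}_4$-invariant and $\deg B\in\mathbb{Z}\one$. In that case
\begin{equation}\label{scale}
Z_\lambda(S+B)=w_B(\lambda)\,Z_\lambda(S),
\end{equation}
where $w_B(\lambda)$ is the common weight on the orbit, and we set
\[
\theta(B)=\frac{w_B(4e_1)}{w_B(\one)}.
\]
For any system $S$, the system
\[
S^*=\sum_\alpha|n_\alpha|\sum_{\sigma\in\mathfrak{S}_4}[\sigma\alpha]
\]
is balanced, and both $S^*$ and $S+S^*$ are effective. We measure the price of this repair by the \emph{cost}
\[
\|S\|=\log\theta(S^*)=\sum_\alpha|n_\alpha|\Bigl(6\sum_{i=1}^4\log(4\alpha_i)!-24\log|\alpha|!\Bigr).
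\]
Each bracket is nonnegative because the factorial is log-convex. Hence $\|S+S'\|\leq\|S\|+\|S'\|$. For bounded $j$ we have $\log(4a+j)!=\log(4a)!+j\log(4a)+O(1/a)$, so
\begin{equation}\label{cheap}
\|[a\one+\delta]\|=O(1/a)\qquad\text{as $a\to\infty$ with $\delta$ bounded}.
\end{equation}

\subsection{Mixed weights}

For a positive function $F$, write $\nabla_hF(n)=F(n+h)/F(n)$. Put
\[
\rho_j(n)=\frac{(jn)!}{(jn-j)!}=\prod_{l=0}^{j-1}(jn-l).
\]
For $v\in\mathbb{Z}^4$, let $D_v$ be the additive operator $D_v[\alpha]=[\alpha+v]-[\alpha]$. These operators commute, and $D_vS$ has weight $1$ at every $k'$ orthogonal to $v$. Fix an integer $h\geq1$ such that, for all nonproportional $k,k'\in I$, some $v\in\mathbb{Z}^4$ satisfies
\[
v\cdot k=h,\qquad v\cdot k'=0.
\]
Let $s=|I|$.

Suppose that $k\in I$ has an entry $k_i=1$. Choose $v_1,\ldots,v_s$, all with $v_l\cdot k=h$, so that each $k'\in I$ not proportional to $k$ is orthogonal to one of them. For large $n$, write $n=a|k|+r$ with $0\leq r<|k|$. Set $\alpha=a\one+re_i$, so that $\alpha\cdot k=n$, and put
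\[
E(k,n)=D_{v_1}\cdots D_{v_s}\bigl([\alpha]-[\alpha-e_i]\bigr).
\]
This system has degree $0$, and its cost is $O(1/n)$ by \eqref{cheap}. Its weight at $k'\in I$ is
\begin{equation}\label{isolate}
w_{E(k,n)}(k')=
\begin{cases}
\nabla_h^s\rho_j(n)&\text{if }k'=jk,\\
1&\text{if $k'$ is not proportional to $k$}.
\end{cases}
\end{equation}
In particular, its weight at $k$ is
\begin{equation}\label{cube}
\Gamma(n)=\prod_{l=0}^s(n+lh)^{(-1)^{s-l}\binom sl}.
\end{equation}

We claim that, for any $n_0\geq1$, the numbers $\Gamma(n)$ with $n\geq n_0$ generate the group $\mathbb{Q}_{>0}$. Let $\varphi$ be the map to the quotient group, written additively, and let $\Delta\varphi(n)=\varphi(n+1)-\varphi(n)$. Then $\Delta^s\varphi(n)=\varphi(\Gamma(hn))=0$ for large $n$.

Suppose that $d\geq1$ and that $\Delta^{d+1}\varphi$ vanishes for large $n$. Then $\Delta^d\varphi$ is eventually a constant $\kappa$. Applying $\Delta^d$, in the variable $n$, to $\varphi(jn)=\varphi(j)+\varphi(n)$ gives
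\[
j^d\kappa=\kappa\qquad(j\geq1).
\]
The case $j=2$ shows that $2^d-1$ annihilates $\kappa$. The case $j=2^d-1$ then shows that $\kappa=0$. By descent on $d$, the function $\varphi$ is eventually constant. Thus $\varphi(j)=\varphi(jn)-\varphi(n)=0$ for every $j$, which proves the claim.

The points $e_i+e_j$ and $2e_i+2e_j$ are proportional, so they must be treated together. For $i\neq j$ and $m\geq1$, consider the system
\[
[(m-1)e_i+e_j]-[(m-1)e_i]-[e_j].
\]
It has degree $0$, and it has weight $1$ whenever $k_ik_j=0$. Its weights at the two points in question are $m$ and $m(2m-1)$.

We claim that the pairs $(m,2m-1)$ generate the group of all $(x,y)\in\mathbb{Q}_{>0}^2$ with $\ord_2y=0$. Let $\varphi(m)$ now denote the class of $(m,1)$ in the quotient. It is the negative of the class of $(1,2m-1)$, so it suffices to show that $\varphi=0$. The factorizations $2(3m-1)-1=3(2m-1)$ and $35=5\cdot7$ give
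\[
\varphi(3m-1)=\varphi(2)+\varphi(m),\qquad \varphi(18)=\varphi(3)+\varphi(4).
\]
The first relation, with $m=3$, says that $\varphi(3)=2\varphi(2)$. The second says that $\varphi(3)=\varphi(2)$. Hence both vanish. If $\ell\geq5$ is prime, then $\ell$ or $2\ell$ equals $3m-1$ with $m<\ell$. So $\varphi(\ell)=0$ by induction.

The two claims give the following.

\medskip
\noindent\textbf{Lemma 1.1.} \textit{Let $r,r'\in\mathbb{Q}_{>0}$.}

(a) \textit{If $k$ has type $(2,1)$, $(1,1,1)$, $(3,1)$, $(2,1,1)$ or $(1,1,1,1)$, then some system of degree $0$ has weight $r$ at $k$ and weight $1$ elsewhere on $I$.}

(b) \textit{If $i\neq j$ and $\ord_2r=\ord_2r'$, then some system of degree $0$ has weight $r$ at $e_i+e_j$, weight $r'$ at $2e_i+2e_j$, and weight $1$ whenever $k_ik_j=0$.}

\subsection{Pure weights}

Next we separate $4e_i$ from $e_i$, $2e_i$ and $3e_i$. Here we shall need only small changes of weight, but they must have small cost. Put
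\[
(r_1,r_2,r_3,r_4)=\bigl(0,\tfrac12,\tfrac13,\tfrac23\bigr),\qquad M_l=2^{l-1}\cdot15!,
\]
and for $\omega\in\{0,1\}^4$ define
\[
q_\omega=1+\sum_{l=1}^4\omega_lM_l,\qquad n_\omega=n+\sum_{l=1}^4\omega_lr_lM_l .
\]
The $q_\omega$ are the numbers $1+j\cdot15!$ with $0\leq j\leq15$, so they are pairwise coprime. By the Chinese remainder theorem, there is an integer $n^*$ such that $q_\omega\mid n_\omega$ for all $\omega$ when $n=n^*$. For a large integer $b$, take
\[
n=n^*+bh\prod_\omega q_\omega,\qquad a_\omega(b)=\frac{n_\omega}{q_\omega}.
\]
Each $a_\omega(b)$ is an integer-valued affine function of $b$, with slope $hd_\omega$ for some integer $d_\omega\geq1$.

Consider the rational functions
\[
R_j(b)=\prod_\omega\rho_j(a_\omega(b))^{(-1)^{|\omega|}}\qquad(1\leq j\leq4),
\]
and note that
\[
\rho_j(a_\omega(b))=\Bigl(\frac{j}{q_\omega}\Bigr)^j\prod_{r\in\{0,\frac1j,\ldots,\frac{j-1}j\}}(n_\omega-rq_\omega).
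\]
If $r=r_l$, then $n_\omega-rq_\omega$ does not depend on $\omega_l$, so it cancels from the alternating product. Thus $R_1$, $R_2$ and $R_3$ are constant.

The nonconstant factors left in $R_4$ are
\[
n_\omega-rq_\omega=n-r+\sum_l\omega_l(r_l-r)M_l,\qquad r\in\{\tfrac14,\tfrac34\}.
\]
The one with $r=\frac34$ and $\omega=\one$ has a strictly smaller constant term than all the others. It does not cancel, so $R_4$ is nonconstant. Put
\[
R=\nabla_1^sR_4 .
\]
This rational function tends to $1$ at infinity. It is nonconstant, because at each application of $\nabla_1$ the leftmost zero or pole survives.

Finally, set
\[
V_i(b)=\sum_\omega(-1)^{|\omega|}\sum_{0\leq l_1,\ldots,l_s<d_\omega}E\bigl(e_i,\ a_\omega(b)+h(l_1+\cdots+l_s)\bigr).
\]
The number of summands does not depend on $b$. By \eqref{isolate}, the inner sum has weight $\nabla_{hd_\omega}^s\rho_j(a_\omega(b))$ at $je_i$. Hence $V_i(b)$ has weight $\nabla_1^sR_j(b)$ there. After replacing $V_i$ by $-V_i$ and $R$ by $1/R$ if necessary, we obtain the next statement.

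\medskip
\noindent\textbf{Lemma 1.2.} \textit{For large $b$, the system $V_i(b)$ has degree $0$ and cost $O(1/b)$. Its weight is $R(b)$ at $4e_i$ and $1$ elsewhere on $I$. Here $R\in\mathbb{Q}(b)$ is independent of $i$, and}
\[
\log R(b)\sim\gamma b^{-\nu}\qquad\textit{for some }\gamma>0,\ \nu\geq1 .
\]

\subsection{Balanced systems}

We now show that $\theta$ takes a prescribed large rational value on some effective balanced system. Let $\langle\alpha\rangle$ be the sum of the distinct permutations of $[\alpha]$. It is effective and balanced. Put
\[
A_a=\langle a+1,a,a,a\rangle,\qquad W_a=\langle a+1,a,a,a-1\rangle,\qquad Y_a=\langle a,a,a,a-1\rangle .
\]
With $g(a)=(4a+4)!/(4a)!$, the definition of $\theta$ gives
\[
\theta(A_a)=\frac{g(a)}{(4a+1)^4},\qquad
\theta(W_a)=\Bigl(\frac{g(a)}{g(a-1)}\Bigr)^3,\qquad
\theta(Y_a)=\frac{(4a)^4}{g(a-1)}.
\]
For $0\leq a<a'$ these factors telescope:
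\begin{equation}\label{telescope}
\theta\bigl(3A_a+W_{a+1}+\cdots+W_{a'-1}+3Y_{a'}\bigr)=\Bigl(\frac{4a'}{4a+1}\Bigr)^{12}.
\end{equation}
Every rational $t>1$ with $\ord_2t\geq2$ has the form $4a'/(4a+1)$ with $0\leq a<a'$.

Now let $t>2$ be any rational. If $a=2^l$ with $l\geq1$, then $\tau=g(a)/g(a-1)$ satisfies $\ord_2\tau=-l$ and $\theta(4W_a)=\tau^{12}$. Also $\tau\to1$ as $l\to\infty$. For large $l$ we can therefore apply \eqref{telescope} to $t/\tau$. It follows that $t^{12}$ is the value of $\theta$ on an effective balanced system.

It remains to deal with the class modulo twelfth powers. For each prime $\ell$ there is a system $U_\ell$ of degree $0$, with weight $1$ away from $\one$, whose weight at $\one$ is $\ell$ times a product of integer powers of smaller primes. For large $\ell$ take $U_\ell=E(\one,\ell-sh)$ and use \eqref{cube}. For the finitely many other primes use Lemma 1.1(a). These systems are balanced, and
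\[
\|U_\ell\|=O(1/\ell),\qquad \log\theta(U_\ell)=O(1/\ell).
\]

Let $H\geq3$, and let $\Theta\in\mathbb{Q}_{>0}$ involve only primes $\ell\leq H$. Working downwards through these primes, choose $m_\ell\in\{0,\ldots,11\}$ so that, for $U=\sum_{\ell\leq H}m_\ell U_\ell$, the quotient $\Theta/\theta(U)$ is a twelfth power. The system
\[
B_1=U+12U^*
\]
is effective and balanced, and $\Theta/\theta(B_1)=t^{12}$ with $t\in\mathbb{Q}_{>0}$. Mertens' estimate $\sum_{\ell\leq H}1/\ell=O(\log\log H)$ gives $\theta(B_1)\leq(\log H)^C$ for an absolute constant $C$. If $\Theta>2^{12}(\log H)^C$, then $t>2$, and we have just seen how to realize $t^{12}$.

\medskip
\noindent\textbf{Lemma 1.3.} \textit{There is a constant $C$ with the following property. Let $H\geq3$, and let $\Theta$ be a rational number whose numerator and denominator have no prime factor above $H$. If}
\[
\Theta>2^{12}(\log H)^C,
\]
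\textit{then $\Theta=\theta(B)$ for an effective balanced system $B$. Moreover, $B$ can be chosen so that $B-A_a$ is effective for some $a\geq0$.}

\subsection{The first three powers}

Set
\[
p=\frac{859}{2516},\qquad q=\frac{371383}{161024},
\]
so that
\[
\tfrac13<p<\tfrac12,\qquad 2<q<3,\qquad \ord_2p=-2,\qquad\ord_2q=-8 .
\]
Let $\xi_1,\xi_2$ be the roots of $z^2-z+p$, and let $\xi_3,\xi_4$ be the roots of $z^2+z+q$. The coefficients of $f$ will be
\[
c=\Bigl(\frac{\xi_1}{64},\frac{\xi_2}{64},\xi_3,\xi_4\Bigr).
\]

We begin with the system
\[
S_0=6\bigl([2e_1]-2[e_1]+[2e_2]-2[e_2]\bigr),
\qquad
w_{S_0}(k)=\binom{2k_1}{k_1}^6\binom{2k_2}{k_2}^6,
\]
which has degree $0$. The numbers $p$ and $q$ were chosen so that
\begin{align*}
Z_{(1)}(S_0)&=1-1=0,\\
Z_{(2)}(S_0)&=\tfrac{729}{64}(1-2p)-(2q-1)=\tfrac{290871}{80512}-\tfrac{290871}{80512}=0,\\
Z_{(3)}(S_0)&=(3q-1)-\tfrac{15625}{64}(3p-1)=\tfrac{953125}{161024}-\tfrac{953125}{161024}=0 .
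\end{align*}
Furthermore, $Z_{(4)}(S_0)=K_+-K_-$, where
\[
K_+=1-4q+2q^2,\qquad K_-=\bigl(\tfrac{35}{8}\bigr)^6(4p-1-2p^2).
\]
The term $K_+$ comes from $4e_3$ and $4e_4$. The bounds on $p$ and $q$ give $0<K_+<7<K_-$.

Next, multiply the weights at $e_1+e_2$ and $2e_1+2e_2$ by $2^{-7}$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, multiply the weights at $e_i+e_j$ and $2e_i+2e_j$ by
\[
r=2^{-7}p+q\qquad\text{and}\qquad r'=\frac{2^{-7}\bigl(\frac{729}{64}p\bigr)^2+q^2}{(2q-1)^2},
\]
respectively. Lemma 1.1(b) permits this, since $\ord_2r=-9$ and $\ord_2r'=-23+14=-9$. The four sums above are unchanged. Using $\frac{729}{64}(1-2p)=2q-1$, we now have
\begin{align*}
Z_{(1,1)}&=2^{-7}p+q-r=0,\\
Z_{(2,2)}&=2^{-7}\bigl(\tfrac{729}{64}p\bigr)^2+q^2-(2q-1)^2r'=0 .
\end{align*}

For each of the types $(2,1)$, $(1,1,1)$, $(3,1)$ and $(2,1,1)$, group the vectors $k$ into orbits under the transpositions $(1\,2)$ and $(3\,4)$. The sum of $c^k$ over such an orbit is rational, and both signs occur within each type:
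\[
\begin{array}{c|c|c}
\text{type}&\text{positive}&\text{negative}\\ \hline
(2,1)&c_1c_2(c_1+c_2)&c_3c_4(c_3+c_4)\\
(1,1,1)&c_3c_4(c_1+c_2)&c_1c_2(c_3+c_4)\\
(3,1)&c_1c_2(c_1^2+c_2^2)&c_3c_4(c_3^2+c_4^2)\\
(2,1,1)&c_3c_4(c_1^2+c_2^2)&c_1c_2(c_3^2+c_4^2)
\end{array}
\]
So there are positive rational weights, constant on these orbits, for which the four corresponding sums $Z_\lambda$ vanish. By Lemma 1.1(a) we can impose these weights without changing any others.

The result is a system $S_1$ of degree $0$ such that
\begin{equation}\label{nine}
Z_\lambda(S_1)=0\qquad\text{for }\lambda\neq(4),\ (1,1,1,1).
\end{equation}
The two remaining sums are
\[
Z_{(4)}(S_1)=K_+-K_-<0,\qquad K_0:=Z_{(1,1,1,1)}(S_1)=\frac{pq}{64^2}\,w_{S_1}(\one)\in\mathbb{Q}_{>0}.
\]

\subsection{The fourth power}

We shall make the last two sums cancel each other. Symmetrization enlarges $Z_{(4)}$ relative to $Z_{(1,1,1,1)}$, so we first make $Z_{(4)}$ very small while keeping the cost bounded.

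Adding $V_3(b)+V_4(b)$ multiplies the term $K_+$ by $R(b)$ and changes no other term. Add a suitable multiple of one such system to $S_1$, with $b$ large. This gives a system $T_0$ with
\[
Z_{(4)}(T_0)=-K_-(1-e^{-\varepsilon_0}),
\]
where $\varepsilon_0>0$ is as small as we wish. By Lemma 1.2, we may assume that for every $\varepsilon\in(0,\varepsilon_0]$ some $b$ satisfies $\varepsilon/4\leq\log R(b)\leq\varepsilon/2$. Given $T_j$ and $\varepsilon_j$, choose such a $b_j$ for $\varepsilon=\varepsilon_j$, and put
\[
T_{j+1}=T_j+V_3(b_j)+V_4(b_j),\qquad\varepsilon_{j+1}=\varepsilon_j-\log R(b_j).
\]
Then
\[
Z_{(4)}(T_j)=-K_-(1-e^{-\varepsilon_j}),\qquad
2^{-j}\varepsilon_0\leq\varepsilon_j\leq(3/4)^j\varepsilon_0,\qquad
b_j\asymp\varepsilon_j^{-1/\nu}.
\]
The series $\sum1/b_j$ converges, so $\theta(T_j^*)=e^{\|T_j\|}$ is bounded. Hence the positive rational numbers
\[
\Theta_j=\frac{-24K_0}{Z_{(4)}(T_j)\,\theta(T_j^*)}
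\]
are bounded below by a positive constant times $(4/3)^j$.

We also need to bound their prime factors. We have $\log b_i=O(j)$ for $i<j$, and $R$ is a fixed rational function. So the numerator and denominator of $R(b_0)\cdots R(b_{j-1})$, and therefore those of $Z_{(4)}(T_j)$, are at most $\exp(O(j^2))$. The number $\theta(T_j^*)$ is a ratio of products of factorials of integers that are at most $\exp(O(j))$. Thus all primes occurring in $\Theta_j$ are at most some $H_j\geq3$ with $\log H_j=O(j^2)$.

Since $(4/3)^j$ outgrows every power of $j$, Lemma 1.3 applies to $\Theta_j$ for large $j$. Fix such a $j$, take $B$ as in the lemma with $\theta(B)=\Theta_j$, and set
\[
S=T_j+T_j^*+B.
\]
This system is effective. Let $u_1,\ldots,u_4$ be its monomials. They have the same degree, because $\deg T_j=0$ and $T_j^*+B$ is balanced. They are distinct, because $S$ contains all permutations of some $(a+1,a,a,a)$.

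By \eqref{scale} and \eqref{nine}, $Z_\lambda(S)=0$ for $\lambda\neq(4),(1,1,1,1)$. So $f=\sum c_iu_i$ satisfies $\cL(f^m)=0$ for $m=1,2,3$, by \eqref{expand}. For $m=4$ the same formulas give
\begin{align*}
\cL(f^4)&=Z_{(4)}(S)+24\,Z_{(1,1,1,1)}(S)\\
&=w_{T_j^*+B}(\one)\Bigl(\theta(T_j^*)\,\Theta_j\,Z_{(4)}(T_j)+24K_0\Bigr)\\
&=0 .
\end{align*}
This establishes the main result.

\medskip
\noindent\textbf{Theorem 1.4.} \textit{For some $n$ there is a homogeneous polynomial $f\in\mathbb{C}[X_1,\ldots,X_n]$, with exactly four monomials, such that}
\[
\cL(f)=\cL(f^2)=\cL(f^3)=\cL(f^4)=0 .
\]
\textit{Hence the Strong Factorial Conjecture is false in all sufficiently large dimensions.}

\section{The Rigidity Conjecture}

Let $A(z)=z+O(z^2)$ be a complex polynomial of degree at most $m+1$, where $m\geq1$, and write its formal inverse as
\[
A^{-1}(z)=z+\sum_{k\geq1}\beta_kz^{k+1}.
\]
Furter's Rigidity Conjecture \cite{Furter,EE} asserts that $A(z)=z$ as soon as $m$ consecutive coefficients $\beta_k$ vanish. Furter proved it for $m\leq2$. The Strong Factorial Conjecture would have implied it for all $m$ \cite{EE}. Theorem 1.4 closes that route, but there is a direct one.

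We use a classical theorem of Fatou \cite[\S10]{Milnor}. Let
\[
F(z)=z+\gamma z^{\nu+1}+O(z^{\nu+2}),\qquad\gamma\neq0,\quad\nu\geq1,
\]
be a polynomial. Then the fixed point $0$ has $\nu$ immediate attracting basins. They are pairwise disjoint subsets of $\mathbb{C}$, each is mapped into itself by $F$, and each contains a critical point of $F$. In particular, $F$ has at least $\nu$ distinct finite critical values.

Suppose that $F=A\circ B$ for polynomials $A$ and $B$. By the chain rule, a critical value of $F$ is either a critical value of $A$ or the image under $A$ of a critical value of $B$. Therefore
\begin{equation}\label{fatou}
\nu\leq(\deg A-1)+(\deg B-1).
\end{equation}
Counting critical values in this way is standard in complex dynamics. We have not seen it applied to Furter's question.

Now assume that $\beta_n=\cdots=\beta_{n+m-1}=0$ for some $n\geq1$. Let $B$ be the part of $A^{-1}$ of degree at most $n$. Then
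\[
A(B(z))=z+O(z^{m+n+1}).
\]
If $A\neq z$, then $F=A\circ B$ has degree at least $2$ and $\nu\geq m+n$. But \eqref{fatou} gives $\nu\leq m+n-1$. So $A=z$.

To return to $\cL$, we follow \cite{EE} and take
\[
f=X_1\cdots X_m(\mu_1X_1+\cdots+\mu_mX_m),\qquad A(z)=z\prod_{i=1}^m(1-\mu_iz).
\]
A variable with $\mu_i=0$ only multiplies $\cL(f^k)$ by $k!$, so we may assume that all $\mu_i\neq0$. Expanding $f^k$ and applying Lagrange inversion, we get
\[
\cL(f^k)=(k!)^{m+1}\,[z^k]\prod_{i=1}^m(1-\mu_iz)^{-k-1}=(k!)^{m+1}(k+1)\beta_k .
\]
Since $A\neq z$, no $m$ consecutive values $\cL(f^k)$ vanish.

\medskip
\noindent\textbf{Theorem 2.1.} \textit{The Rigidity Conjecture holds for every $m$. The Strong Factorial Conjecture holds for all polynomials of the form}
\[
X_1\cdots X_m(\mu_1X_1+\cdots+\mu_mX_m).
\]

\section{Remarks}

The Strong Factorial Conjecture was meant to account for both the Factorial Conjecture and the Rigidity Conjecture. Theorem 1.4 concerns only four powers of $f$, so it has no bearing on the first of these, and Theorem 2.1 confirms the second. Furter introduced the Rigidity Conjecture in order to describe the limits of plane polynomial automorphisms of length two \cite{Furter}; see also \cite{LPS}. His results that assume the conjecture now hold unconditionally.

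Because our polynomial is homogeneous, it can be read in the two languages of \cite{Dvorsky}. By \eqref{haar}, it defines a function on $\mathrm{SU}(n)$ whose first four Haar moments vanish. Equivalently, with
\[
P=f(z_1w_1,\ldots,z_nw_n),\qquad\Lambda=\Bigl(\sum_{i=1}^n\partial_{z_i}\partial_{w_i}\Bigr)^{\deg f},
\]
we have $\Lambda^m(P^m)=0$ for $1\leq m\leq4$.

The coefficients of $f$ are explicit, and its exponents come from a finite procedure. That procedure uses an enormous number of variables, and we have not written the monomials out. We do not determine the least dimension in which the Strong Factorial Conjecture fails, nor whether it holds for all polynomials with two or three monomials.

\end{document}
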